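\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newenvironment{lproof}{\emph{Proof of Lemma.}}{ \qed \par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Projective Holonomy on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Armstrong classified the irreducible holonomy algebras of the projective Tractor connection locally. This paper asks which of them occur on closed manifolds. We show that $\mf{sl}(2,\C)$ has to be added to the list, and that $\mf{so}(5,\C)$ occurs on no closed manifold. We construct closed manifolds for all the other algebras, apart from $\mf{sp}(p,2)$, $p\geq2$, and three further algebras $\mf{sp}(p,q)$, which are left undecided.
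\end{abstract}

\section{Introduction}

A projective structure on a manifold $M^n$ determines a normal Tractor connection on a bundle of rank $n+1$. Armstrong \cite{Arm} classified the holonomy algebras of this connection that act irreducibly. His result is local. As with Berger's list in Riemannian geometry, the next question is which entries survive on closed manifolds.

For the compact algebras the answer is classical, since they correspond to Riemannian Einstein metrics \cite{Bar,BG,Bry}. The geometry induced by several non-compact reductions is described in \cite{CGH,GPW,GNW}. We know of no earlier treatment of the whole list on closed manifolds. Throughout, $p\geq q$ in any signature $(p,q)$.

\begin{theo}\label{main}
Let $\mf g\subset\mf{gl}(V)$ act irreducibly, with $\dim_\R V\geq3$.
\begin{enumerate}
\item $\mf g$ is a projective holonomy algebra if and only if it appears in Table \ref{t1} or Table \ref{t2}.
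\item Suppose that $\mf g$ is not one of
\begin{equation}\label{open}
\mf{sp}(p,2)\ \ (p\geq2),\qquad \mf{sp}(3,3),\qquad \mf{sp}(4,3),\qquad \mf{sp}(4,4).
\end{equation}
Then $\mf g$ is the projective holonomy algebra of a closed manifold if and only if it appears in the tables and is not $\mf{so}(5,\C)$.
\end{enumerate}
\end{theo}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
algebra $\mf g$ & $V$ & restrictions & closed examples\\
\hline\hline
$\mf{so}(p,q)$ & $\R^{(p,q)}$ & $p+q\geq5$ & always\\
$\mf{so}(n,\C)$ & $\C^n$ & $n\geq5$ & if and only if $n\geq6$\\
$\mf{su}(p,q)$ & $\C^{(p,q)}$ & $p+q\geq3$ & always\\
$\mf{sp}(p,q)$ & $\HH^{(p,q)}$ & $p+q\geq2$ & except possibly (\ref{open})\\
$\mf g_2,\ \widetilde{\mf g}_2,\ \mf g_2(\C)$ & $\R^7,\ \R^{(4,3)},\ \C^7$ & & always\\
$\mf{spin}(7),\ \mf{spin}(4,3)$ & $\R^8,\ \R^{(4,4)}$ & & always\\
$\mf{spin}(7,\C)$ & $\C^8$ & & always\\
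\hline
\end{tabular}
\end{center}
\caption{Algebras preserving a metric}\label{t1}
\end{table}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
algebra $\mf g$ & $V$ & restrictions & closed examples\\
\hline\hline
$\mf{sl}(n,\R)$ & $\R^n$ & $n\geq3$ & on $S^{n-1}$\\
$\mf{sl}(n,\C)$ & $\C^n$ & $n\geq2$ & on $S^{2n-1}$\\
$\mf{sl}(n,\HH)$ & $\HH^n$ & $n\geq2$ & always\\
$\mf{sp}(2n,\R)$ & $\R^{2n}$ & $n\geq2$ & on $S^{2n-1}$\\
$\mf{sp}(2n,\C)$ & $\C^{2n}$ & $n\geq2$ & on $S^{4n-1}$\\
\hline
\end{tabular}
\end{center}
\caption{Algebras preserving no metric}\label{t2}
\end{table}

Part 1 is Armstrong's theorem with one correction: $\mf{sl}(2,\C)$, which is excluded in \cite{Arm}, does occur. Part 2 is the main result. We have not been able to decide the algebras (\ref{open}).

Section \ref{real} constructs the examples. The harder cases are those in which the geometry is necessarily analytic, so that nothing can be patched together. For $\mf{so}(n,\C)$, $\mf{spin}(7,\C)$ and $\mf{sp}(p,q)$, we build a Ricci-flat space whose Euler flow has a compact repelling set, on which it is the frame flow of a hyperbolic manifold. Removing that set leaves a cone over a closed manifold. Section \ref{low} rules out $\mf{so}(5,\C)$, using slope stability on a compact complex manifold.

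\section{Previous results}\label{prev}

By a \emph{cone} we mean a connected manifold $\mc C$ with a torsion-free Ricci-flat connection $\nabla$ and a vector field $Q$, such that $\nabla Q=Id$ and $Q$ generates a free proper action of $\R$ preserving $\nabla$. The curvature then satisfies $R(Q,\cdot)=0$. Every projective manifold $M$ is the base $\mc C/\R$ of a cone, and every cone induces a projective structure on its base. The Tractor holonomy algebra is the holonomy algebra $\hol$ of $\nabla$. This construction goes back to Thomas; see \cite{Fox} and \cite[Section 3]{Arm}. We call a cone \emph{closed} if its base is compact.

By \cite{Ric}, which builds on \cite{MS}, an irreducible holonomy algebra of a torsion-free Ricci-flat connection either appears in the tables, or is $\mf{so}(p,q)$ with $p+q=4$, $\mf{su}(2)$ or $\mf{so}(4,\C)$. A cone with one of these last holonomies would be, on the dense set $g(Q,Q)\neq0$, the metric cone of a real or holomorphic Einstein three-manifold, and therefore flat. So only the algebras of the tables can occur. In particular, an irreducible holonomy algebra of a cone which lies in $\mf{sl}(n,\HH)$ is $\mf{sl}(n,\HH)$ or some $\mf{sp}(p,q)$.

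We also use three standard facts.
\begin{itemize}
\item For an analytic connection, $\hol$ is spanned by the values of the curvature and its derivatives at any one point \cite{KN}.
\item For an affine vector field $X$, the endomorphism $\nabla X$ normalises $\hol$, and $X\mapsto-\nabla X$ preserves brackets modulo $\hol$ \cite{KN}.
\item The metric cone of a closed Riemannian manifold is flat or has irreducible holonomy algebra \cite{Gal}.
\end{itemize}

\section{Realisation on closed manifolds}\label{real}

\subsection{Locally homogeneous examples}

The examples of this subsection are direct consequences of known ones.

\begin{lemm}
Let $G$ be compact and semisimple, and let $G/H$ carry an invariant Riemannian metric whose cone is Ricci-flat with holonomy $\mf h\subset\mf{so}(V)$. Take an involution of $G$ which fixes $H$ pointwise and induces an isometry, with eigenspaces $V_\pm\subset V$. Then $\mf h_\C\cap\mf{gl}(V_+\oplus iV_-)$ is the holonomy algebra of a closed cone. If $H$ is trivial, so is $\mf h_\C$.
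\end{lemm}
\begin{lproof}
The metric extends holomorphically to $G_\C/H_\C$. If $G^*$ is the real form dual to $G$ under the involution, then $G^*/H$ is a second real slice. By analyticity, the holomorphic cone has holonomy $\mf h_\C$ and the cone of $G^*/H$ has the stated holonomy. Since $H$ is compact, we may divide by a torsion-free cocompact lattice in $G^*$, which exists by \cite{Bor}. For the last claim use the cone $\C^*\times\Gamma\backslash G_\C$, with $\Gamma$ a cocompact lattice.
\end{lproof}

We apply this to the following spaces.
\begin{itemize}
\item $S^a\times S^b$, with $a,b\geq2$, has $\mf h=\mf{so}(a+b+1)$ by \cite[Theorem 4.2]{Arm}. Dualising one or both factors gives $\mf{so}(a+1,b)$ and $\mf{so}(a+b,1)$.
\item The homogeneous Sasaki-Einstein circle bundle over $\C P^a\times\C P^b$, with $a,b\geq1$, has $\mf h=\mf{su}(a+b+1)$. Otherwise it would be 3-Sasaki \cite{Bar}, and the base would be a complex contact manifold of dimension $2k+1=a+b$ \cite{BG}. Then $k+1\geq2$ would divide both $a+1$ and $b+1$, whose sum is $2k+3$. Dualising the second factor gives $\mf{su}(a+1,b)$.
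\item The 3-Sasaki space $SU(n+1)/S(U(n-1)\times U(1))$, with $n\geq2$, has $\mf h=\mf{sp}(n)$ \cite{BG}. Taking $G^*=SU(n-1,2)$ gives $\mf{sp}(n-1,1)$.
\item The nearly K\"ahler spaces $SU(3)/T^2$ and $SU(2)\times SU(2)$ have $\mf h=\mf g_2$ \cite{Bry,Bar}. The first, with $G^*=SU(2,1)$, gives $\widetilde{\mf g}_2$. The second gives $\mf g_2(\C)$.
\item The squashed sphere $Sp(2)/Sp(1)$ has $\mf h=\mf{spin}(7)$ \cite{Bar}. Taking $G^*=Sp(1,1)$ gives $\mf{spin}(4,3)$.
\end{itemize}
This settles Table \ref{t1}, apart from $\mf{so}(n,\C)$, $\mf{spin}(7,\C)$ and $\mf{sp}(p,q)$ with $q\geq2$.

\subsection{Full and symplectic holonomies}

\begin{theo}
Let $\K$ be $\R$ or $\C$. Let $\mf h$ be $\mf{sl}(N,\K)$ or $\mf{sp}(N,\K)$ with $N\geq3$, or $\mf{sl}(2,\C)$. Then the unit sphere of $\K^N$ has a projective structure with holonomy $\mf h$.
\end{theo}
\begin{proof}
Let $Q$ be the position vector on $\K^N\setminus0$. Call a smooth field $S$ of symmetric $\K$-bilinear maps $\K^N\times\K^N\to\K^N$ \emph{admissible} if
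\[
S_X:=S(X,\cdot)\in\mf h,\qquad S_Q=0,\qquad S|_{cz}=c^{-1}S|_z\quad(c\in\K^*).
\]
Then $d+S$ is torsion-free and dilation invariant, and it satisfies $\nabla Q=Id$. Its Ricci tensor is
\[
r(S)(X,Y)=\partial_aS^a(X,Y)-\tr(S_XS_Y),\qquad\partial_a=\partial/\partial z_a,
\]
or twice the real part of this when $\K=\C$. The tensor $r(S)$ is symmetric, homogeneous of degree $-2$, and annihilates $Q$.

\begin{lemm}
Any admissible $S$ can be made Ricci-flat by an admissible correction supported in the support of $r(S)$.
\end{lemm}
\begin{lproof}
If $N=2$, then $S=\varphi\,(z_1dz_2-z_2dz_1)^2\otimes Q$ with $\varphi$ of degree $-4$, and $r(S)=0$ already. Let $N\geq3$, and let $\mathsf P$ be a tensor of the same type as $r(S)$. For $\mf{sl}$ we have $r(S+\mathsf P\otimes Q)=r(S)+(N-2)\mathsf P$, which suffices.

For $\mf{sp}$, let $\omega$ be the symplectic form and $\theta=\omega(Q,\cdot)$. Define $\widehat{\mathsf P}$ by $\omega(\widehat{\mathsf P}X,Y)=\mathsf P(X,Y)$, and add to $S$ the admissible tensor
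\[
\mathsf P(X,Y)Q+\theta(X)\widehat{\mathsf P}Y+\theta(Y)\widehat{\mathsf P}X .
\]
Suppose that $\mathsf P$ is divisible by $\theta^k$. For $k=0,1,2$, the divergence of the added tensor is, modulo $\theta^{k+1}$, respectively $N\mathsf P$, $(2N-2)\mathsf P$ and $(3N-6)\mathsf P$. Since $S_XQ=0$ and $\theta\circ S_X=0$, the new quadratic terms in $r$ are built from $\theta(Y)\tr(S_X\widehat{\mathsf P})$ and $\theta^2\tr\widehat{\mathsf P}^2$. They are divisible by $\theta$, and vanish when $k\geq1$. So three successive corrections remove $r(S)$.
\end{lproof}

Put $\lambda=z_1dz_2-z_2dz_1$, where $z_1,z_2$ are conjugate Darboux coordinates in the symplectic case. Where it is defined, the tensor
\[
\psi\,z_1^{-4}\lambda^2\otimes(z_1\partial_1+z_2\partial_2)
\]
is admissible, Ricci-flat and not flat, if we take $\psi=\bar z_2/\bar z_1$ for $\K=\C$, and $\psi=z_3/z_4$ for $\K=\R$ and $N\geq4$. For $\mf{sl}(3,\R)$ the same is true of $z_1^{-5}\lambda^2\otimes(z_3^2\partial_3-2z_3Q)$. Cutting off and applying the lemma gives a non-flat Ricci-flat $S_0$, supported over the interior of a small closed ball $B\subset\K P^{N-1}$. Let $A\neq0$ lie in its holonomy algebra over $B$, based at a point over $\partial B$.

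We now patch conjugate copies together, an idea used in the low-dimensional cases of \cite{Arm}. Take disjoint closed balls $B_i$, for $1\leq i\leq\dim_\R\mf h$. The group of $\mf h$ contracts the complement of a hyperplane to a point, so its elements $h_i$ with $h_iB\subset\operatorname{int}B_i$ form a non-empty open set. As $\mf h$ is simple, the corresponding conjugates of $A$ span $\mf h$. Hence we can choose the $h_i$ so that the $h_iAh_i^{-1}$ form a basis. The connection $d+\sum(h_i)_*S_0$ is Ricci-flat, and it equals $d$ over the connected complement of the balls. Its holonomy algebra is therefore $\mf h$.
\end{proof}

\begin{rem}
In \cite{Arm}, $\mf{sl}(2,\C)$ is excluded because all complex connections on a Riemann surface are projectively equivalent. In complex dimension one, however, the connection does not determine the rho-tensor of the cone. The function $\varphi$ above records this freedom. It is a M\"obius structure in the sense of \cite{Cal}, with curvature $\bar\partial\varphi$.
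\end{rem}

\subsection{Quaternionic holonomy}

\begin{theo}
For every $n\geq2$ there is a closed cone with holonomy $\mf{sl}(n,\HH)$.
\end{theo}
\begin{proof}
We use Joyce's hypercomplex quotient \cite{Joy1}. Let $N=n+2$, and take $a_j\in\Z^2$ and $b_j\in\R^2$ for $1\leq j\leq N$. The torus $T^2$ acts on the right $\HH$-module $\HH^N$ by $q_j\mapsto e^{i\langle a_j,\tau\rangle}q_j$. Put
\[
x_j=\bar q_jiq_j,\qquad\mu=\sum b_j\otimes x_j,\qquad G=\sum|q_j|^2\,b_ja_j^t .
\]
Let $P\subset\mu^{-1}(0)$ be an open set, invariant under dilations and under $T^N$, on which $G$ is invertible and $T^2$ acts freely. The quaternionic bundle
\[
\mc H=\Big\{v:\sum b_j\otimes\bar q_jiv_j=0\Big\}
\]
is horizontal for $P\to P/T^2$. It is complementary in $\HH^N$ to the quaternionic span $\mc V$ of the orbit directions. Projecting the flat connection along $\mc V$ gives a torsion-free, $\HH$-linear, dilation invariant connection on $P/T^2$, with $\nabla Q=Id$. In the frame of orbit directions, the projected connection on $\mc V$ has real trace $2\,d\log|\det G|$. Hence $P/T^2$ has a $T^N$-invariant parallel volume form. So $\hol\subset\mf{sl}(n,\HH)$, which forces $\nabla$ to be Ricci-flat \cite{Ric}. We use two sets of data.

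(A) For $n=2,3$, let the $a_j$ be the first $N$ of
\[
(1,0),\quad(0,1),\quad(1,1),\quad(1,-1),\quad(1,2).
\]
Any two are independent, and any three generate $\Z^2$. Take $b_j$ close to $a_j$, such that the lines through $b_1,\dots,b_4$ and those through $a_1,\dots,a_4$ have different cross-ratios. Let $P=\mu^{-1}(0)\setminus0$. Its points have at least three non-zero coordinates, so the action is free. The Cauchy-Binet formula gives $\det G>0$, and $P/T^2$ is a closed cone.

(B) For $n\geq4$, write $q=(q',q'')\in\HH^{N'}\oplus\HH^{N''}$ with $N',N''\geq3$. Set $b_j=(1,0)$ on the first block and $b_j=(0,1)$ on the second. Set $a_j=b_j$, except that $q'_1$ has weight $(1,1)$ and $q''_1$ has weight $(-1,1)$. Define $P$ by $q'\neq0$ and $q''\neq0$. Each block has at least two non-zero coordinates, so the action is free, and $\det G=|q'|^2|q''|^2+|q'_1|^2|q''_1|^2$. The map $q''\mapsto2q''$ preserves $\nabla$ and $Q$, and dividing $P/T^2$ by it gives a closed cone.

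\begin{lemm}
In both cases $\hol$ acts irreducibly.
\end{lemm}
\begin{lproof}
In case (A), irreducibility is an open condition, so it is enough to treat $b_j=a_j$. The base is then a closed 3-Sasaki manifold. For $n=2$ its second Betti number is two \cite{BGMR}, so the cone is not flat. For $n=3$ the cone contains the previous one as a totally geodesic submanifold. Gallot's theorem applies.

In case (B), $\mc H=\mc H'\oplus\mc H''$ according to the blocks. Start from a point with $q'_1=q''_1=0$, and vary $q'$ only. Along the resulting submanifold both summands are parallel. The first is the tangent bundle of the cone of $SU(N')/S(U(N'-2)\times U(1))$, with holonomy $\mf{sp}(N'-1)$. The second is associated to the first circle bundle, through the rotation of $q_1''$, and so has abelian holonomy. Taking derived algebras and exchanging the blocks gives
\[
\mf{sp}(N'-1)\oplus\mf{sp}(N''-1)\subset\hol .
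\]
So the only candidates for a proper invariant subspace are $\mc H'$ and $\mc H''$. Take non-zero vectors $X$ along the $q'_1$ axis and $Y$ along the $q''_1$ axis. The circle bundle has non-zero curvature on $(X,iX)$, so $R(X,iX)Y\in\mc H''\setminus0$. If $\mc H'$ were invariant, the Bianchi identity would put this vector in $\mc H'$. The same argument excludes $\mc H''$.
\end{lproof}

It remains to exclude $\hol=\mf{sp}(p,q)$. In that case the universal cover has a parallel hyper-K\"ahler metric, unique up to scale. The field $X_j$ rotating $q_j$ preserves the volume, and hence the metric. It has a $T^N$-invariant moment map $\nu_j$, whose components are proportional to the three K\"ahler forms evaluated on $(Q,X_j)$.

Near a generic point, choose $n$ of the $x_k$ as coordinates on the orbit space of $T^N$. The forms $d\nu_j$ and $dx_k$ are imaginary parts of $\HH$-linear forms, and these are real on the orbits. Hence $d\nu_j=\sum\phi_k\,dx_k$ with real functions $\phi_k$. For each of the three components $s$ we get $\sum d\phi_k\wedge dx_k^s=0$. By Cartan's lemma $d\phi_k$ lies in the span of the $dx^s_l$ for every $s$, so it vanishes. By homogeneity and analyticity, $\nu_j$ is a linear combination of the $x_k$.

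Since $\nu_j$ vanishes where $q_j=0$, we have $\nu_j=c_jx_j$, with $c_j\neq0$. The relation $\sum a_j\otimes X_j=0$ now gives $\sum c_ja_j\otimes x_j=0$ on $P$. So $c_ja_j=Ab_j$ for a single invertible matrix $A$. In case (A) this contradicts the choice of cross-ratios. In case (B) it is impossible because the $a_j$ span four lines and the $b_j$ only two.
\end{proof}

Thus every algebra of Table \ref{t2} occurs on a closed manifold.

\subsection{Complex orthogonal and spin holonomies}

\begin{theo}
There are closed cones with holonomy $\mf{so}(n,\C)$ for every $n\geq6$, and with holonomy $\mf{spin}(7,\C)$.
\end{theo}

We deform a flat cone by a wave of Kerr-Schild type. Frances \cite{Fra} closed up conformal wave metrics by a contraction onto a point. Our flow contracts instead onto a compact quotient of $PSL(2,\C)$, and this lets the direction of the wave rotate.

\begin{proof}
Let $G=PSL(2,\C)$, let $m$ be $2$ or $3$, and let $V_{2m}$ be the space of binary forms of degree $2m$. Give $V=V_{2m}\oplus\C^k$ a $G$-invariant complex metric $g_0$, where $G$ acts trivially on the coordinates $y$ of $\C^k$. Let $\mc Y$ be the manifold of triples $(P,u,y)$, where $u\in\C P^1$ is a simple root of $P\in V_{2m}$. The map $\mc Y\to V$ is a local biholomorphism, so $\mc Y$ inherits $g_0$, its flat connection $\partial$ and the Euler field $Q$. Write
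\[
P(u+z)=\sum_j\binom{2m}{j}a_jz^j,\qquad a_0=0,\quad a_1\neq0 .
\]
Using $G$ we can arrange $u=0$, $a_1=1$ and $a_2=0$, uniquely up to a cyclic group of order $m-1$. Thus $\mc Y=G\times_{\Z_{m-1}}\C^{2m-2+k}$. The flow of $Q$ acts on the fibre coordinates $a_j$ ($j\geq3$) and $y$ with the positive weights $(j-1)/(m-1)$ and $1$. Removing the zero section and dividing by a torsion-free cocompact lattice in $G$ therefore gives a closed flat cone.

Let $\epsilon_j$ be the covector that gives the coefficient $a_j$ at fixed $u$. Then $\langle\epsilon_i,\epsilon_j\rangle=0$ unless $i+j=2m$, and
\[
du=-\frac{\epsilon_0}{2ma_1},\qquad da_j=\epsilon_j+(2m-j)a_{j+1}du,\qquad\partial\epsilon_j=(2m-j)\,du\otimes\epsilon_{j+1}.
\]
In particular $u$ and $a_1$ are harmonic, with null and mutually orthogonal gradients.

\begin{lemm}
Let $h=F\,du^2$ be holomorphic, $G$-invariant and homogeneous of degree two, with $\langle dF,du\rangle=0$. For constant vectors $W$ put
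\[
\omega(W)=\tfrac12\,du\wedge d\big(F\,du(W)\big)\in\mf{so}(V).
\]
Then $g_0+\varepsilon h$ satisfies $\nabla Q=Id$ and has Ricci tensor $-\frac\varepsilon2\Box h$. If $\omega$ has values in a Lie algebra $\mf h$ that is generated by the values of $d\omega$, then $\hol=\mf h$ for small $\varepsilon\neq0$.
\end{lemm}
\begin{lproof}
Since $h(Q,\cdot)=0$, the field $Q$ is still a gradient homothety, so $\nabla Q=Id$. The gradient $\xi$ of $u$ satisfies $\partial_\xi h=0$, $\omega(\xi)=0$ and $\omega(W)\xi=0$, and the values of $\omega$ commute. In the orthonormal coframe $1+\frac\varepsilon2h$, these identities remove all the non-linear terms from the structure equations and from the Ricci trace. So the connection form is $\varepsilon\omega$ and the curvature is $\varepsilon\,d\omega$. The Ricci formula follows because $h$ is trace-free and divergence-free.

Choose finitely many values of $d\omega$ that generate $\mf h$. Their parallel transports to a base point converge to them as $\varepsilon\to0$, and so still generate $\mf h$ for small $\varepsilon$.
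\end{lproof}

For $\mf{so}(n,\C)$ take $m=2$ and $k=n-5\geq1$, and write $g_0(Q,Q)=I(P)+\sum y_j^2$. The form $du/a_1$ is $G$-invariant. For $F=H(I,y)/a_1^2$, the formulas above and $\langle dI,da_1\rangle=2a_1$ give
\[
\Box h=\Big(\Box F-\frac4{a_1}\langle dF,da_1\rangle\Big)du^2=\big(4IH_{II}-6H_I+\Delta_yH\big)\frac{du^2}{a_1^2}.
\]
This vanishes for $H=\sum_j(I+y_j^2)^2$. At $y=0$ we then have
\[
d\omega(\partial/\partial y_j,W)=2Ia_1^{-2}\,du(W)\;du\wedge dy_j .
\]
As $u$ varies, $\epsilon_0$ spans $V_4^*$. So the values of $d\omega$ span a space containing $V_4^*\wedge\C^{k*}$, and this generates $\mf{so}(n,\C)$.

For $\mf{spin}(7,\C)$ take $m=3$ and $k=1$. Then $V$ is the spin representation restricted to the principal $\mf{sl}(2,\C)$. The covectors $\epsilon_0,\epsilon_1,\epsilon_2$ are weight vectors for the spin weights $(+++)$, $(++-)$ and $(+-+)$. After scaling $y$, the covector $\epsilon_3+dy$ has weight $(-++)$. Long roots occur with multiplicity one in $\wedge^2V^*$, so
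\begin{equation}\label{roots}
\epsilon_0\wedge\epsilon_1,\quad\epsilon_0\wedge\epsilon_2,\quad\epsilon_0\wedge(\epsilon_3+dy)\ \in\ \mf{spin}(7,\C).
\end{equation}
The tensor $du^2/a_1$ and the function $t=y+a_3-\frac34a_2^2/a_1$ are $G$-invariant. Take $F=t^3/a_1$. The values of $\omega$ lie in the span of (\ref{roots}), so $\hol\subset\mf{spin}(7,\C)$ and the metric is Ricci-flat.

The span of the values of $d\omega$ is $G$-invariant. It is not contained in the stabiliser $\mf g_2(\C)=V_2\oplus V_{10}$ of $dy$, because $\partial_y^2F\neq0$. Hence it contains the complementary summand $V_6$, which generates $\mf{spin}(7,\C)$.
\end{proof}

\subsection{Indefinite $\mf{sp}$ holonomies}

\begin{theo}
For $p\geq5$ and $q\geq3$ there is a closed cone with holonomy $\mf{sp}(p,q)$.
\end{theo}

The repelling set will be a quotient of $SL(2,\HH)/Sp(1)$, a non-compact form of one of Joyce's hypercomplex spaces \cite{Joy2}.

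We use the twistor description of \cite{HKLR}. The antilinear map $j$ of $\HH=\C^2$ extends to all tensor spaces. Call a polynomial map of $\zeta\in\C^2$ \emph{real} if it commutes with $j$, and put $\zeta^\flat=\det(\zeta,\cdot)$. A quaternionic Hermitian space is the space of real linear maps $Y:\C^2\to E$, where $E$ has a complex symplectic form $\Omega$. Its three K\"ahler forms are encoded in the real quadratic $\omega_\zeta(Y,Y')=\Omega(Y(\zeta),Y'(\zeta))$. The curvature of a hyper-K\"ahler metric is a symmetric quartic form $\Psi$ on $E$, with
\[
R(Y,e\otimes\zeta^\flat)=\Psi(Y(\zeta),e,\cdot,\cdot)\in\mf{sp}(E).
\]

Conversely, let $\omega_\zeta$ be a real quadratic family of closed two-forms, of rank at most half the dimension, which has the standard form at one point. Near that point the rank condition gives $(\omega_2^{-1}\omega_3)^2=-1$ for the three real forms, and cyclically. So they define an almost hyper-Hermitian structure, which is hyper-K\"ahler because the forms are closed \cite[Lemma 6.8]{Hit}.

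\begin{proof}
Let $U=\odot^3\C^{2*}\oplus\HH^{(p-5,q-3)}$, where the first summand is a positive definite $\HH^2$. Write $y=(c,z)\in U$. Let $Z\in\mf{sp}(U)$ be left multiplication by $i$ on $z$ and zero on $c$, and put $F(z)=\frac14\Omega(z,Zz)$. On $T^*SL(4,\C)\times U$ use the coordinates $(g,\xi,y)$ and the symplectic potential
\[
\theta=\tr(\xi\,g^{-1}dg)+\tfrac12\Omega(y,dy),\qquad\xi=\begin{pmatrix}a&\rho\\ \sigma&b\end{pmatrix}\in\mf{sl}(4,\C),
\]
with $2\times2$ blocks. The lower right $SL(2,\C)$ acts by right translation, and naturally on $c$. Its moment map vanishes when the trace-free part $b_0$ equals a certain quadratic expression $\mu(c)$. For $\zeta\neq0$, define a submanifold $\mc Z_\zeta$ of codimension nine by
\begin{equation}\label{con}
a\zeta=F(z)\zeta,\quad\ \sigma=n\otimes\zeta^\flat\ \ (n\in\C^2),\quad\ b_0=\mu(c),\quad\ \zeta^\flat\rho=c(n,n,\cdot).
\end{equation}

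\begin{lemm}
$\mc Z_\zeta$ is coisotropic.
\end{lemm}
\begin{lproof}
Take $\zeta$ as the first basis vector. The first two equations constrain the first column of $\xi$, and the last two involve only $c$ and the $\xi_{kl}$ with $k,l\geq2$. Any Poisson bracket with one of the former is a combination of the $\xi_{k1}$ with $k\geq2$, and these vanish. The third equation is the moment map of a group preserving $\mc Z_\zeta$.

There remains the bracket of the two components of the last equation. The bracket of $\zeta^\flat\rho$ with $n$ is $\pm b_0$ plus a scalar matrix. So on $b_0=\mu(c)$ we obtain a combination of $SL(2,\C)$-invariants of $(n,c)$, of bidegrees $(1,1)$, $(1,3)$ and $(4,0)$. There are no such invariants. For the middle one, this is because $\odot^3V_3=V_9\oplus V_5\oplus V_3$.
\end{lproof}

Let $\Phi$ be the set of pairs $(\xi(\zeta),y(\zeta))$, real quadratic and real linear respectively, which satisfy (\ref{con}) for all $\zeta$. The solutions have
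\[
a=F+a^*\otimes\zeta^\flat,\qquad\rho=\rho_0+\zeta\otimes w,
\]
where $a^*,n,w$ are arbitrary real linear maps and $\rho_0$ is obtained from $c(n,n,\cdot)$ by polarising in $\zeta$. So $\Phi\cong\HH^3\times U$. Put $\mc Y=SL(2,\HH)\times_{Sp(1)}\Phi$. Pulling $\theta$ back by evaluation at $\zeta$ gives $Sp(1)$-basic forms $\theta_\zeta$. By the lemma, $\omega_\zeta=d\theta_\zeta$ has rank at most $12+\dim_\C U=\frac12\dim\mc Y$.

Let $A,B,C$ be the upper left, upper right and lower left quaternion entries of $g^{-1}dg$. At the point $o=(1,0,0)$ we have, up to second order terms,
\[
\theta_\zeta=\zeta^\flat\big((A+\operatorname{Re}A)a^*+Bn\big)+w(C\zeta)+\tfrac12\Omega(y,dy).
\]
So $\omega_\zeta$ is at $o$ the standard family of $\HH^{(3,3)}\oplus U$, and $\mc Y$ is hyper-K\"ahler of quaternionic signature $(p,q)$ near $o$.

Let $D=\frac12\operatorname{diag}(1,1,-1,-1)$, and let $Q$ generate the flow
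\[
(g,\xi,y)\mapsto\big(ge^{-tD},\ e^{2t}e^{tD}\xi e^{-tD},\ e^{t}e^{tZ}y\big).
\]
This flow multiplies $\theta_\zeta$ by $e^{2t}$, and contracts $\Phi$ to the origin as $t\to-\infty$. Together with left translations, it brings every point close to $o$. Hence all of $\mc Y$ is hyper-K\"ahler.

Next, let $\eta$ generate the circle action
\[
(g,\xi(\zeta),y(\zeta))\mapsto\big(gk^{-1},\ k\,\xi(k^{-1}\zeta)k^{-1},\ y(k^{-1}\zeta)\big),\qquad k=\operatorname{diag}(e^{is},e^{-is},1,1).
\]
It preserves the K\"ahler form of the complex structure $I$ belonging to $\zeta=(1,0)$. For this $\zeta$, the combination $Q-i\eta$ corresponds on $\mc Z_\zeta$ to the field with Hamiltonian $2(F-\xi_{11})$. That function is one of the constraints, so $Q=\pm I\eta$. Thus $Q$ is a gradient homothety, and $\nabla Q=Id$. Removing the zero section of $\mc Y$ and dividing by a torsion-free cocompact lattice in $SL(2,\HH)$ gives a closed cone. By analyticity and Section \ref{prev}, the next lemma completes the proof.

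\begin{lemm}
$\hol$ acts irreducibly on $E$ at the point $o$.
\end{lemm}
\begin{lproof}
Let $\tau_t$ be the flow of $Q$ with the factor $e^{tZ}$ omitted, composed with left translation by $e^{tD}$. It is a triholomorphic homothety fixing $o$. It gives a grading $E=E_{-1}\oplus\dots\oplus E_3$, whose pieces have the coordinates $C$, $A$, $(B,n,y)$, $a^*$ and $w$. The form $\Omega$ pairs $E_k$ with $E_{2-k}$.

Let $X$ run over the left translation fields of the lower left block. Let $\mf n$ be spanned by $\hol$, the grading operator and the $\nabla X$. Then $\mf n/\hol$ is solvable. If $\mf n$ is irreducible, then its semisimple part is irreducible and lies in $\hol$. So it is enough to treat $\mf n$.

Since $\nabla_QX=X$, the $\nabla X$ span all linear maps $E_0\to E_{-1}$, and dually all maps $E_3\to E_2$.

For further information we restrict to the unstable manifold of $o$, which is given by $g=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$. It is hypercomplex, and hence totally geodesic. On it, the functions $l=\zeta^\flat\beta$, $n$ and $y$ have the lowest weight, which is one. Their Hessians therefore vanish, so they are affine and triholomorphic. The moment map $g\xi g^{-1}$ of the left translations is holomorphic for the complex structure of $\zeta$. Its upper left block is $F+v\otimes\zeta^\flat$, where $v=a^*+\beta n$. So $v$ is triholomorphic, and hence affine too. By (\ref{con}), applying $\zeta^\flat$ to the upper right block gives
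\[
-\tfrac32\,\zeta^\flat(v)\,l+K,\qquad\text{where}\quad K=c(n,n,\cdot)+l\circ\mu(c)+\big(\tfrac12l(n)-2F(z)\big)l .
\]
Evaluated on $e\in\C^2=E_{-1}$, this is the moment map of the complex field $X=e\otimes\zeta^\flat$.

Along a geodesic with velocity $Y$, the second and third derivatives of this moment map are, up to sign, $\omega_\zeta(\nabla_YX,Y)$ and $\omega_\zeta(R(Y,X)Y,Y)$. The quadratic term shows that the maps $\nabla X:E_2\to E_1$ have no common kernel. The cubic term shows that $\Psi(e,x,x,x)$ is a fixed non-zero multiple of $K(x)(e)$ for $x\in E_1$.

The curvature operators $\Psi(e,x,\cdot,\cdot)$ therefore act on $E_1$ as the first partial derivatives of $K$. One of these, the trace of $\partial K/\partial l$, is $\frac32l(n)-4F$. Bracketing with it separates the terms of $\partial K/\partial n$ and of $\partial K/\partial c$. We obtain all quadratics in $l$ and all quadratics in $n$, and these generate $\mf{sp}(4,\C)$. We also obtain the components of $c(n,\cdot,\cdot)$, and $\partial K/\partial z$ gives all products of $l$ with $z$. Together these generate $\mf{sp}(E_1)$.

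Now let $W\subset E$ be $\mf n$-invariant. It is graded, and $W_1$ is $0$ or $E_1$. Replacing $W$ by $W^\perp$ if necessary, assume $W_1=0$. Applying the $\nabla X$ gives $W_2=0$, and then $W_3=0$. The operators $\Psi(x,x,\cdot,\cdot):E_{-1}\to E_1$ have no common kernel, so $W_{-1}=0$. Applying the $\nabla X$ once more gives $W_0=0$.
\end{lproof}
\end{proof}

This completes the existence statements of Theorem \ref{main}, since $\mf{so}(5,\C)$ and the algebras (\ref{open}) are realised on open manifolds in \cite{Arm}.

\section{A low-dimensional exception}\label{low}

\begin{theo}\label{no}
No closed projective manifold has holonomy algebra $\mf{so}(5,\C)$ acting on $\C^5$.
\end{theo}

Suppose that $\mc C$ is a closed cone with this holonomy. After passing to a double cover, it has a parallel complex structure. Locally it has a parallel complex metric $g$, unique up to a constant, and $g$, $\nabla$ and $Q$ are holomorphic. Dividing by the time-one map of $Q$ gives a compact complex five-fold $\mc X$, with tangent bundle $T$.

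The metric takes values in a flat line bundle. Since the rank is odd, this bundle has a flat square root $L$ for which $E=T\otimes L^{-1}$ is an orthogonal bundle with trivial determinant. Put
\[
f=g(Q,Q)\in H^0(L^2),\qquad df=2g(Q,\cdot)\neq0 .
\]

\subsection{The null hypersurface}

\begin{prop}
The section $f$ has a zero.
\end{prop}
\begin{proof}
Suppose not. Then $\vartheta=df/f$ is a closed holomorphic form. The metric $g/f$ on $Q^\perp$ is locally pulled back from a holomorphic Einstein four-manifold of non-zero scalar curvature. On a finite cover it has a volume form $\nu$. Since $\int\vartheta\wedge\bar\vartheta\wedge\nu\wedge\bar\nu\neq0$ and $\nu\wedge\nu=0$, no non-zero multiple of $\nu$ has a real cohomology class. In particular $\nu$ is not exact.

Take a local frame of self-dual forms with $\omega_i\omega_j=2\delta_{ij}\nu$, where wedge signs are omitted. For $(i,j,k)$ cyclic, the connection and curvature forms satisfy
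\[
d\omega_i=a_k\omega_j-a_j\omega_k,\qquad F_i=da_i+a_ja_k=\sum_lK_{il}\,\omega_l .
\]
Here $K$ is symmetric and $\tr K\neq0$. The eigenvalues of $K$ are constant, by compactness. The form $\sum F_i^2=2\tr(K^2)\nu$ represents a real multiple of a Pontryagin class, so $\tr K^2=0$. Hence the eigenvalues are not all equal. The Bianchi identity says that the $F_i$ satisfy the same differential equations as the $\omega_i$.

Suppose that $\kappa_1$ is a simple eigenvalue and $\kappa$ a double one, so that $\kappa\neq0$. Choose the frame so that $\omega_1$ and $\omega_2+i\omega_3$ are corresponding eigenforms. The Bianchi identity gives $(\kappa_1-\kappa)(a_2+ia_3)\omega_1=0$. So $a_2+ia_3=0$, and therefore $F_2+iF_3=0$. This contradicts $\kappa\neq0$.

Suppose instead that the eigenvalues $\kappa_i$ are distinct. On a finite cover there is a global eigenframe. Put $t_i=a_ja_k\omega_i$. The Bianchi identity reads $(\kappa_j-\kappa_i)a_k\omega_j=(\kappa_k-\kappa_i)a_j\omega_k$. Multiplying by $a_i$ shows that $t_i/(\kappa_j-\kappa_k)$ is independent of $i$, so $\sum t_i=0$. Then
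\[
d\sum a_i\omega_i=2(\tr K)\nu+\sum t_i=2(\tr K)\nu,
\]
and $\nu$ is exact, which is again a contradiction.
\end{proof}

Fix a Gauduchon metric on $\mc X$. The degree of a line bundle with a non-zero section is the volume of the zero divisor, so $\delta=\deg L>0$. We use two results. Holomorphic bundles on $\mc X$ have unique Harder-Narasimhan filtrations \cite{Bru}. Semistable bundles have Hermitian metrics whose mean curvature is uniformly arbitrarily close to the Hermite-Einstein constant \cite{NZ}.

\begin{prop}\label{flag}
Away from an analytic set of codimension two there is a null flag
\[
\ell\subset\Pi\subset\Pi^\perp\subset\ell^\perp\subset T
\]
with the following properties.
\begin{enumerate}
\item The successive quotients have degrees $\delta+\mu$, $2\delta$, $\delta$, $0$, $\delta-\mu$, where $\mu>\delta$.
\item $Q\in\ell^\perp\setminus\Pi^\perp$, $\ \ell+\nabla\ell=\Pi$ and $\nabla\Pi\subset\Pi^\perp$. The flag is parallel along $\ell^\perp$.
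\item Let $e_2\in\Pi$ satisfy $g(Q,e_2)=1$, and let $e_3\in\Pi^\perp$ have unit length. Then $\alpha=g(\nabla e_2,e_3)$ defines a holomorphic section of $T^*\otimes L^{-1}$ on $\mc X$, which annihilates $\ell^\perp$.
\end{enumerate}
\end{prop}
\begin{proof}
The curvature is a non-zero section of $E^{\otimes4}\otimes L^{-2}$. If $E$ were semistable, this bundle would have a metric of negative mean curvature, and hence no sections. So the filtration of $E$ is non-trivial. By uniqueness it is preserved by taking orthogonal complements. Its first term $E_1$ is therefore null, of rank one or two and of slope $\mu>0$. Every torsion-free quotient of $T$ has slope at least $\delta-\mu$. By irreducibility, $E_1$ is not parallel.

If $E_1$ had rank two, the two successive components of its second fundamental form would map $T$ to semistable sheaves of slopes $-2\mu$ and $-\mu$. Both would vanish. So $E_1=\ell$ has rank one. Its second fundamental form $T\otimes\ell\to\ell^\perp/\ell$ is non-zero, and it lands in the part of the filtration with slopes at least $\delta$. That part must be a null line $\Pi/\ell$, of degree $\mu'$ with $\mu>\mu'\geq\delta$.

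The map $g(Q,\cdot):E\to L$ vanishes on $\ell$, because $\mu>\delta$. Differentiating, we get $g(e_1,\cdot)=-g(Q,\nabla e_1)$ for a section $e_1$ of $\ell$. So $g(Q,\cdot):\Pi/\ell\to L$ is non-zero. As $\mu'\geq\delta$, it is an isomorphism. The same identity shows that $\ell$ is parallel along $\ell^\perp$. Differentiating $g(e_1,e_2)=g(e_2,e_2)=0$ gives $\nabla\Pi\subset\Pi^\perp$.

Finally $\Pi^\perp/\Pi\cong\det E$ is trivial, so $\alpha$ is a map $T\to L^{-1}$. It extends by Hartogs' theorem. Tensoring the flag with $L$ gives the stated degrees in $T$, and these force $\alpha(\ell^\perp)=0$.
\end{proof}

We now work near a point of $\{f=0\}$ at which the flag is regular. The distributions $\ell^\perp$ and $\Pi^\perp$ are integrable and $Q$-invariant. So there are functions $u$ and $p$ with
\[
\ell^\perp=\ker du,\qquad\Pi^\perp=\ker du\cap\ker dp,\qquad Qp=p .
\]
Write $\alpha=s\,du$, so that $Qs=-s$. Let $\Sigma$ be the three-fold $\{f=0,\ p=1\}$. The next lemma is a form of the uniqueness of the ambient metric in odd dimensions \cite{FG}; compare \cite{CGGH}.

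\begin{lemm}\label{YM}
The connection on $T|_\Sigma$ has holonomy algebra $\mf{so}(5,\C)$.
\end{lemm}
\begin{lproof}
Let $\mf k$ be its holonomy algebra, and take a frame along $\Sigma$ whose connection form has values in $\mf k$. Extend the frame by parallel transport along $Q$, and along a field $N$ that is transverse to $\{f=0\}$ and commutes with $Q$. The connection form is then $Q$-invariant, and it annihilates $Q$ and $N$.

If it does not have values in $\mf k$, write it as $\mathsf A+f^k\mathsf B$, with $k\geq1$. Here $\mathsf A$ has values in $\mf k$, while $\mathsf B$ has values in a complement and is not identically zero on $f=0$. Modulo $\mf k$, the curvature is $kf^{k-1}df\wedge\mathsf B+f^k\mathsf G$. We have $\mathsf G(Q,\cdot)=-2k\mathsf B$ and $\nabla_Q\mathsf B=-(2k+1)\mathsf B$. Modulo $\mf k$, $f^k$ and $df$, the divergence of the curvature is therefore
\[
kf^{k-1}\big(4(k-1)+(6-4k)-4k\big)\mathsf B=2k(1-2k)f^{k-1}\mathsf B .
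\]
This divergence is zero, because $g$ is Ricci-flat. So $\mathsf B$ is a multiple of $df$ on $f=0$. As $\mathsf B(N)=0$, it vanishes there, a contradiction. Hence $\mf k=\hol$.
\end{lproof}

\begin{lemm}\label{walker}
In suitable coordinates the metric of $\Sigma$ is
\[
2\,du\,dv+dt^2+\big(vA(u,t)+B(u,t)\big)du^2,
\]
where $A$ is a polynomial in $t$ of positive degree. It is impossible that both $A=t$ and $B_{ttt}=-t/2$.
\end{lemm}
\begin{lproof}
The normal bundle of $\Sigma$ is spanned by the null vectors $Q$ and $e_2=\operatorname{grad}p$. The second fundamental forms are $g$ and $\mathsf P=g(\nabla e_2,\cdot)$. The Gauss equation, together with $R(Q,\cdot)=0$, shows that $\mathsf P$ is the Schouten tensor. So $T|_\Sigma$ is the conformal Tractor bundle of $\Sigma$.

By Proposition \ref{flag}, the null line $\ell$ is parallel on $\Sigma$ and $\mathsf P$ is nilpotent. Walker's normal form \cite{Wal} gives the metric as $2\,du\,dv+dt^2+H\,du^2$. Its scalar curvature $H_{vv}$ vanishes, so $H=vA+B$. Then
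\[
\mathsf P=A_t\,du\,dt-\tfrac12H_{tt}\,du^2,\qquad s|_\Sigma=\pm\tfrac12A_t .
\]
The Cotton-York tensor vanishes exactly when $A_{tt}=0$ and $B_{ttt}+A_{tu}+\frac12AA_t=0$. Lemma \ref{YM} excludes this, which proves the last assertion. It also excludes $A_t\equiv0$, since $\Pi$ would then be parallel along $\Sigma$.

To see that $A$ is polynomial, consider the global tensors $\nabla^k\alpha$. Such a tensor vanishes on a product of members of the flag whenever the sum of their smallest degrees exceeds $-\delta$. Let $Y_1,\dots,Y_k\in\Pi^\perp$. Then $(\nabla^k\alpha)(Y_1,\dots,Y_k;\cdot)$ vanishes if $k$ is large, and also if some $Y_i$ lies in $\ell$.

Along a $t$-line $c$, the velocity $c'$ is a unit vector of $\Pi^\perp$, so $c''\in\Pi$. Since $g(Q,c'')=-1$, all higher covariant derivatives of $c'$ lie in $\ell$. Hence a sufficiently high covariant derivative of $\alpha$ along $c$ vanishes. The form $du$ is parallel along $c$, because $\nabla du$ is symmetric and $\nabla\ell\subset\Pi$. So $s$ is polynomial in $t$.
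\end{lproof}

\subsection{Local symmetries}

Let $\mf s$ be the algebra of germs of holomorphic vector fields that preserve $g$, $Q$ and $\alpha$. Since $\alpha\neq0$, any $Y\in\mf s$ preserves the flag. So $Yu=\phi(u)$ and $Yp=-w(u)p$, for some functions $\phi$ and $w$.

\begin{lemm}\label{sym}
The map $Y\mapsto\phi$ is injective, and $\dim\mf s\leq2$.
\end{lemm}
\begin{lproof}
The field $Y+wQ$ is a conformal Killing field of $\Sigma$, with factor $2w$. It determines $Y$, because a Killing field that vanishes on a hypersurface is zero. The conformal Killing equations say that it has the form
\[
\phi\,\partial_u+(wt+b)\,\partial_t+\big((2w-\phi')v+\chi\big)\partial_v,\qquad\chi=c-b't-\tfrac12w't^2,
\]
where $b$ and $c$ are functions of $u$, and that
\begin{align}
\phi A_u+(wt+b)A_t+\phi'A+4w'-2\phi''&=0,\label{e1}\\
\phi B_u+(wt+b)B_t+2(\phi'-w)B+\chi A+2\chi_u&=0.\label{e2}
\end{align}
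If $\phi=0$, then (\ref{e1}) gives $w=b=0$, and (\ref{e2}) gives $c=0$. This proves injectivity.

Move to a generic point, multiply $p$ by a function of $u$, and translate $t$ by a function of $u$. We may then assume that $A$ is monic of degree $k\geq1$, with no term in $t^{k-1}$. The top coefficient of (\ref{e1}) gives $w=-\phi'/k$. If $k\geq2$, the next coefficient gives $b=0$. The constant term is then the second order equation $(2+4/k)\phi''=(\phi A|_{t=0})'$, so $\dim\mf s\leq2$.

If $k=1$, then $A=t$ and $b=6\phi''$. Put $\beta=B_{ttt}$, and differentiate (\ref{e2}) three times in $t$:
\[
\phi\,\beta_u+\phi'(\beta-t\beta_t)+\phi''(6\beta_t+3)=0 .
\]
Three independent solutions $\phi$ would force all three coefficients to vanish. That gives $\beta=-t/2$, which Lemma \ref{walker} forbids.
\end{lproof}

\begin{proof}[Proof of Theorem \ref{no}]
The form $du\wedge ds\wedge df$ is not identically zero. Otherwise the $Q$-invariant function $s^2f$ would depend on $u$ alone, which is impossible because it is non-zero and vanishes on $f=0$. Let $\mc K$ be the rank two kernel of this form.

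The triple $(\nabla,Q,f\alpha\otimes\alpha)$ is a holomorphic rigid geometric structure on $\mc X$. Its local Killing fields form a locally constant sheaf, with stalk $\mf s\oplus\C Q$. For $Y\in\mf s$ we have
\[
Yf=0,\qquad Yu=\phi,\qquad Ys=-\phi's,
\]
whereas $Qf=2f$. By Lemma \ref{sym}, at a generic point no non-zero $Y$ has $\phi=\phi'=0$. So the generic Killing orbits meet $\mc K$ trivially.

Dumitrescu's version of Gromov's theorem \cite[Theorem 2.1 and its proof]{Dum} says that generic orbits of local automorphisms are separated by global meromorphic functions. Hence there are meromorphic functions $\psi_1,\psi_2$ on $\mc X$ whose differentials are generically independent on $\mc K$.

Pass to the smooth double cover $r^2=f$ of $\mc X$, inside $L$. There $\gamma=dr\wedge\alpha$ is a global holomorphic two-form, and $d\gamma=-dr\wedge ds\wedge du$. Resolve the indeterminacy of the map $(\psi_1,\psi_2)$ to $\C P^1\times\C P^1$. Some smooth fibre $\mc F$ is then a compact complex three-fold on which $d\gamma$ is not identically zero. So $\int_{\mc F}d\gamma\wedge d\bar\gamma\neq0$, which contradicts Stokes' theorem.
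\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The undecided algebras (\ref{open}) touch an open problem. A closed example with $g(Q,Q)$ nowhere zero would fibre over a compact indefinite quaternionic-K\"ahler orbifold, and little is known about these; see \cite[Question 14.1]{Ye}.
\end{rem}

\begin{thebibliography}{BGMR}
\setlength{\parskip}{0pt}
\bibitem[Arm1]{Arm} S.~Armstrong: \emph{Projective holonomy II: cones and complete classifications}, Ann. Global Anal. Geom. \textbf{33} (2008), 137-160; math/0602621.

\bibitem[Arm2]{Ric} S.~Armstrong: \emph{Ricci-flat holonomy: a classification}, math/0602619; Addendum, J. Geom. Phys. \textbf{58} (2008), 1265-1266.

\bibitem[B\"ar]{Bar} C.~B\"ar: \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. \textbf{154} (1993), 509-521.

\bibitem[Bor]{Bor} A.~Borel: \emph{Compact Clifford-Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111-122.

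\bibitem[BoGa]{BG} C.P.~Boyer and K.~Galicki: \emph{Sasakian Geometry}, Oxford University Press (2008).

\bibitem[BGMR]{BGMR} C.P.~Boyer, K.~Galicki, B.M.~Mann and E.G.~Rees: \emph{Compact 3-Sasakian 7-manifolds with arbitrary second Betti number}, Invent. Math. \textbf{131} (1998), 321-344.

\bibitem[Bru]{Bru} L.~Bruasse: \emph{Harder-Narasimhan filtration on non K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 579-594.

\bibitem[Bry]{Bry} R.~Bryant: \emph{Metrics with exceptional holonomy}, Ann. of Math. \textbf{126} (1987), 525-576.

\bibitem[Cal]{Cal} D.M.J.~Calderbank: \emph{M\"obius structures and two-dimensional Einstein-Weyl geometry}, J. Reine Angew. Math. \textbf{504} (1998), 37-53.

\bibitem[CGGH]{CGGH} A.~\v Cap, A.R.~Gover, C.R.~Graham and M.~Hammerl: \emph{Conformal holonomy equals ambient holonomy}, Pacific J. Math. \textbf{285} (2016), 303-318.

\bibitem[CGH]{CGH} A.~\v Cap, A.R.~Gover and M.~Hammerl: \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, arXiv:1103.4497.

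\bibitem[Dum]{Dum} S.~Dumitrescu: \emph{Meromorphic almost rigid geometric structures}, in Geometry, Rigidity, and Group Actions, University of Chicago Press (2011); arXiv:0805.4506.

\bibitem[FeGr]{FG} C.~Fefferman and C.R.~Graham: \emph{The Ambient Metric}, Princeton University Press (2012).

\bibitem[Fox]{Fox} D.J.F.~Fox: \emph{Contact projective structures}, Indiana Univ. Math. J. \textbf{54} (2005), 1547-1598.

\bibitem[Fra]{Fra} C.~Frances: \emph{About pseudo-Riemannian Lichnerowicz conjecture}, Transform. Groups \textbf{20} (2015), 1015-1022.

\bibitem[Gal]{Gal} S.~Gallot: \emph{\'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 235-267.

\bibitem[GNW]{GNW} A.R.~Gover, K.~Neusser and T.~Willse: \emph{Projective geometry of Sasaki-Einstein structures and their compactification}, arXiv:1803.09531; \emph{Projective geometry of 3-Sasaki structures}, arXiv:2204.08384.

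\bibitem[GPW]{GPW} A.R.~Gover, R.~Panai and T.~Willse: \emph{Nearly K\"ahler geometry and $(2,3,5)$-distributions via projective holonomy}, arXiv:1403.1959.

\bibitem[Hit]{Hit} N.J.~Hitchin: \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59-126.

\bibitem[HKLR]{HKLR} N.J.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek: \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535-589.

\bibitem[Joy1]{Joy1} D.~Joyce: \emph{The hypercomplex quotient and the quaternionic quotient}, Math. Ann. \textbf{290} (1991), 323-340.

\bibitem[Joy2]{Joy2} D.~Joyce: \emph{Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. \textbf{35} (1992), 743-761.

\bibitem[KoNo]{KN} S.~Kobayashi and K.~Nomizu: \emph{Foundations of Differential Geometry, Vol. I}, Interscience (1963).

\bibitem[MeSc]{MS} S.~Merkulov and L.~Schwachh\"ofer: \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. \textbf{150} (1999), 77-149 and 1177-1179.

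\bibitem[NiZh]{NZ} Y.~Nie and X.~Zhang: \emph{Semistable Higgs bundles over compact Gauduchon manifolds}, J. Geom. Anal. \textbf{28} (2018), 627-642.

\bibitem[Wal]{Wal} A.G.~Walker: \emph{Canonical form for a Riemannian space with a parallel field of null planes}, Quart. J. Math. \textbf{1} (1950), 69-79.

\bibitem[Ye]{Ye} Y.-G.~Ye: \emph{The singular LeBrun transform: complex conformal and contact geometry}, arXiv:2611.21010.
\end{thebibliography}
\end{document}
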